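\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{$Con(\mathfrak{u}^*<\mathfrak{u})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak{u}^*$ be the ultrafilter number of the Calkin algebra, that is, the least number of projections which determine a pure state. We show that $\mathfrak{u}^*<\mathfrak{r}=\mathfrak{u}$ holds in the random model. This answers, for the ultrafilter number, Wofsey's question of whether quantized cardinal invariants agree with the classical ones. We also show that $\mathfrak{r}<\mathfrak{u}^*$ is consistent, and that a pure state can be generated by a tower of $\omega_1$ projections in a model with no $p$-points.
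\end{abstract}

\maketitle

\section{Introduction}

Recall that the Calkin algebra $\mathcal{C}(H)$ is the quotient of the algebra $\mathcal{B}(H)$ of bounded operators on $H=\ell_2(\omega)$ by the compact operators. Its diagonal is $\ell_\infty/c_0$, whose projections form $\mathcal{P}(\omega)/\mathsf{fin}$ and whose pure states are the limits along non-principal ultrafilters. Farah and Weaver found a similar description of the pure states of $\mathcal{C}(H)$. Each of them is determined by the set of projections on which it takes the value $1$, and the sets which arise in this way are the maximal quantum filters (see \cite{bice,farah}).

In \cite{wofsey}, E. Wofsey studied the analogues in $\mathcal{C}(H)$ of towers and almost disjoint families. He asked, in general terms, whether the ``quantized'' versions of the cardinal invariants of $\mathcal{P}(\omega)/\mathsf{fin}$ have the same values as the classical ones. We settle the case of the ultrafilter number, whose quantized version is
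\begin{equation*}
\mathfrak{u}^*=\min\{|\mathcal{P}|:\mathcal{P}\text{ is a set of projections which determines a state of }\mathcal{C}(H)\}.
\end{equation*}
Here $\mathcal{P}$ determines $\varphi$ if $\varphi$ is the only state with value $1$ on every member of $\mathcal{P}$. In $\ell_\infty/c_0$ this formula defines $\mathfrak{u}$. One could instead use characters of pure states, or generating sets of maximal left ideals, and the cardinal would be the same (Proposition \ref{equivalent}).

The solution of the Kadison--Singer problem \cite{mss} gives $\mathfrak{u}^*\leq\mathfrak{u}$. A pure state which comes from an ultrafilter and an orthonormal basis cannot make this inequality strict. Other pure states were constructed by Akemann and Weaver under $\mathsf{CH}$ \cite{akemann_weaver} and by Koszmider in $\mathsf{ZFC}$ \cite{koszmider}, but as far as we know none has been shown to be determined by fewer than $\mathfrak{u}$ projections. Our main result is that this can happen, with an arbitrarily large gap.

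\begin{thm}\label{thm_random}
Assume $\mathfrak{p}=\mathfrak{c}=\kappa<\lambda=\lambda^\omega$. After adding $\lambda$ random reals, some pure state of $\mathcal{C}(H)$ is generated by a tower of length $\kappa$, and
$$\mathfrak{u}^*=\kappa<\lambda=\mathfrak{r}=\mathfrak{u}=\mathfrak{c}.$$
\end{thm}

So even the reaping number, the basic lower bound for $\mathfrak{u}$, is not a lower bound for $\mathfrak{u}^*$. What remains true in $\mathsf{ZFC}$ is $\min\{\mathfrak{u},\mathfrak{d}\}\leq\mathfrak{u}^*$ (Proposition \ref{bounds}). The next theorem shows that this bound can be strict too, and that no inequality between $\mathfrak{r}$ and $\mathfrak{u}^*$ is provable. It strengthens the consistency of $\mathfrak{r}<\mathfrak{u}$, due to Goldstern and Shelah \cite{goldstern_shelah}.

\begin{thm}\label{thm_reaping}
If $\mathsf{ZFC}$ is consistent, so is $\mathsf{ZFC}+\mathfrak{r}=\mathfrak{d}=\omega_1<\omega_2=\mathfrak{u}^*=\mathfrak{c}$.
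\end{thm}

A maximal quantum filter need not be a filter for the order of projections. Bice \cite{bice} studied those which are, under the name of maximal centred filters. By his results and \cite{mss}, an ultrafilter gives one exactly when it is a $p$-point. He also proved that there are none in a certain model without $p$-points. A pure state generated by a tower gives a maximal centred filter, so our last theorem shows that the existence of these filters is strictly weaker than that of $p$-points.

\begin{thm}\label{thm_ppoints}
If $\mathsf{ZFC}$ is consistent, it is consistent with the following: some pure state of $\mathcal{C}(H)$ is generated by a tower of length $\omega_1$, $\mathfrak{u}=\mathfrak{c}=\omega_2$, and there are no nowhere dense ultrafilters, hence no $p$-points.
\end{thm}

The closest earlier results are commutative. Borodulin-Nadzieja and Sobota \cite{bs} found a $P$-measure in the random model, and Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{bcm} found one in a model without $p$-points. The states in Theorems \ref{thm_random} and \ref{thm_ppoints} restrict to $P$-measures on the diagonal, so both existence results follow from ours.

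The idea behind Theorem \ref{thm_random} is that a superposition of disjointly supported vectors acts on diagonal operators as a convex combination of measures. A random set splits every ground model set, but suitable ground model averages of it converge. We choose these averages by a recursion like Mokobodzki's construction of medial limits \cite{meyer}. For the other two theorems we iterate a variant of Shelah's forcings from \cite{shelah_i,shelah_nwd}, attached to a saturated ideal. The use of saturation in the fusion argument is due to Cancino-Manr\'iquez \cite{cancino}. He also combined it with the device from \cite{goldstern_shelah} which we use to keep $\mathfrak{r}$ small: start with $\omega_2$ selective filters and lose at most $\omega_1$ of them at each step. Our treatment of limit stages adapts the preservation theorem for $p$-points of Blass and Shelah \cite{blass_shelah}.

\section{Preliminaries and basic bounds.}

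We refer to \cite{blass} for cardinal invariants, to \cite{abraham,bj} for forcing, and to \cite{farah,pedersen} for operator algebras. Ultrafilters are non-principal, ideals of sets are proper and contain the finite sets, and ``almost all'' means all but finitely many. An operator is identified with its matrix, so it makes sense in every forcing extension.

For $X\subseteq\omega$, $P_X$ is the projection onto $\ell_2(X)$. For projections $P,Q\in\mathcal{B}(H)$, we write $P\leq^*Q$ if $(1-Q)P$ is compact. A state of $\mathcal{B}(H)$ is singular if it vanishes on the compact operators. The singular states are the states of $\mathcal{C}(H)$, and projections of $\mathcal{C}(H)$ lift to projections, so we work in $\mathcal{B}(H)$.

\begin{dfn}
For a set $\mathcal{P}$ of projections, $S(\mathcal{P})$ is the set of singular states $\psi$ such that $\psi(P)=1$ for all $P\in\mathcal{P}$.
\begin{enumerate}
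\item $\mathcal{P}$ determines $\varphi$ if $S(\mathcal{P})=\{\varphi\}$. The cardinal $\mathfrak{u}^*$ is the least size of a set which determines some state.
\item A singular state $\varphi$ is generated by a tower of length $\kappa$ if it is determined by a $\leq^*$-decreasing sequence $\langle P_\alpha:\alpha<\kappa\rangle$, and every projection $Q$ with $\varphi(Q)=1$ satisfies $P_\alpha\leq^*Q$ for some $\alpha$.
\end{enumerate}
\end{dfn}

The set $S(\mathcal{P})$ is a weak$^*$ compact face of the state space, so a state determined by $\mathcal{P}$ is pure. By the Cauchy--Schwarz inequality, for a state $\psi$ and a projection $P$,
\begin{equation}\label{compress}
\psi(P)=1\quad\text{implies}\quad\psi(T)=\psi(PTP)\text{ for all }T\in\mathcal{B}(H).
\end{equation}

\begin{prp}[Farah and Weaver, see \cite{bice}]\label{farah_weaver}
Every singular pure state $\varphi$ is determined by the set $\mathcal{F}_\varphi$ of all projections $P$ with $\varphi(P)=1$.
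\end{prp}

\begin{lemma}\label{vectors}
For a set of projections $\mathcal{P}$ and $D\subseteq\omega$, the following are equivalent:
\begin{enumerate}
\item $S(\mathcal{P}\cup\{P_D\})\neq\emptyset$.
\item For every finite $F\subseteq\mathcal{P}$ and $n\geq1$ there is a unit vector $\xi$, with finite support contained in $D\setminus n$, such that $\langle P\xi,\xi\rangle>1-1/n$ for all $P\in F$.
\end{enumerate}
In particular, (1) is absolute to forcing extensions.
\end{lemma}

\begin{proof}
Let $\psi$ witness (1), and suppose that (2) fails for $F$ and $n$. Put $T=\sum_{P\in F}(1-P)$ and $Q=P_{D\setminus n}$. Then $QTQ\geq Q/n$ and $\psi(Q)=1$, so $0=\psi(T)=\psi(QTQ)\geq1/n$, a contradiction.

Conversely, the vectors in (2) give a net of vector states indexed by the pairs $(F,n)$. A cluster point of this net has value $1$ on $\mathcal{P}$ and on every $P_{D\setminus n}$, and so it is singular by (\ref{compress}).

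Finally, (2) is absolute because $\xi$ can be taken from a fixed countable set.
\end{proof}

\begin{prp}\label{bounds}
$\min\{\mathfrak{u},\mathfrak{d}\}\leq\mathfrak{u}^*\leq\mathfrak{u}$.
\end{prp}

\begin{proof}
If $\mathcal{V}$ is a base of an ultrafilter $\mathcal{U}$, then $S(\{P_X:X\in\mathcal{V}\})$ consists of the states which extend $\lim_{\mathcal{U}}$ from the diagonal. There is exactly one by \cite{mss}, so $\mathfrak{u}^*\leq\mathfrak{u}$.

Aubrey \cite{aubrey} proved that $\min\{\mathfrak{u},\mathfrak{d}\}\leq\mathfrak{r}$. It is therefore enough to show that $\mathfrak{r}\leq|\mathcal{P}|$ whenever $\mathcal{P}$ determines a state and $|\mathcal{P}|<\mathfrak{d}$. For finite $F\subseteq\mathcal{P}$ and $n\geq1$, let $\xi^F_n$ be given by Lemma \ref{vectors} with $D=\omega$. Choose an increasing $g_F$ with $\supp(\xi_n^F)\subseteq[n,g_F(n))$, and then an increasing $g$, with $g(n)>n$, which is dominated by no $g_F\circ g_F$. Let $i_0=0$, $i_{k+1}=g(i_k)$ and $I_k=[i_k,i_{k+1})$.

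If $n\in I_k$ and $g_F(g_F(n))<g(n)$, then either $[n,g_F(n))\subseteq I_k$ or $[g_F(n),g_F(g_F(n)))\subseteq I_{k+1}$. Hence the set
$$A_F=\{k:(\exists n)(\supp(\xi_n^F)\subseteq I_k)\}$$
is infinite. Suppose that $Y$ splits every $A_F$, and let $X=\bigcup_{k\in Y}I_k$. By Lemma \ref{vectors}, both $S(\mathcal{P}\cup\{P_X\})$ and $S(\mathcal{P}\cup\{P_{\omega\setminus X}\})$ are non-empty, which is impossible. So the sets $A_F$ form a reaping family.
\end{proof}

\begin{prp}\label{equivalent}
Each of the following cardinals equals $\mathfrak{u}^*$:
\begin{enumerate}
\item The least character of a pure state in the weak$^*$ state space of $\mathcal{C}(H)$.
\item The least size of a set which generates a maximal left ideal of $\mathcal{C}(H)$ as a closed left ideal.
\end{enumerate}
\end{prp}

\begin{proof}
The maximal left ideals are the sets $L_\varphi=\{a:\varphi(a^*a)=0\}$ with $\varphi$ pure, and every proper closed left ideal is an intersection of such sets \cite[Section 3.13]{pedersen}. Since $\mathfrak{u}^*$ is uncountable, it suffices to compare the three notions for a fixed pure state $\varphi$ and an infinite cardinal $\kappa$.

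If $\kappa$ projections determine $\varphi$, then their complements lie in no other maximal left ideal, so they generate $L_\varphi$.

If $\{a_\alpha:\alpha<\kappa\}$ generates $L_\varphi$, a state which vanishes on every $a_\alpha^*a_\alpha$ has value $1$ on $\mathcal{F}_\varphi$, so it is $\varphi$. Thus $\{\varphi\}$ is an intersection of $\kappa$ open sets in a compact space, and $\varphi$ has character at most $\kappa$.

Finally, by compactness and Proposition \ref{farah_weaver}, each neighbourhood of $\varphi$ contains $S(F)$ for some finite $F\subseteq\mathcal{F}_\varphi$. So if $\varphi$ has character at most $\kappa$, it is determined by at most $\kappa$ projections.
\end{proof}

\noindent\textbf{Remark.} Suppose that $\mathcal{P}$ determines a state of the form $T\mapsto\lim_{\mathcal{U}}\langle T\xi_n,\xi_n\rangle$, with the $\xi_n$ orthonormal. Distinct ultrafilters give distinct states, so $\mathcal{U}$ is the only ultrafilter which contains $\{n:\langle P\xi_n,\xi_n\rangle>1-1/m\}$ for all $P\in\mathcal{P}$ and $m\geq1$. Hence $|\mathcal{P}|\geq\mathfrak{u}$.

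\medskip

We can now state the instance of Wofsey's question which concerns us.

\begin{question}[Wofsey's question from \cite{wofsey}, for the ultrafilter number]
Is $\mathfrak{u}^*=\mathfrak{u}$ provable in $\mathsf{ZFC}$?
\end{question}

\section{Towers of convex combinations.}

\begin{dfn}
Let $M$ be the countable set of finitely supported probability measures on $\omega$ with rational values. A block sequence is a sequence $\vec\mu=\langle\mu_n:n\in\omega\rangle$ in $M$ such that $\max\supp(\mu_n)<\min\supp(\mu_{n+1})$ for all $n$. For block sequences we define:
\begin{enumerate}
\item $\vec\nu\preceq\vec\mu$ if almost all $\nu_k$ are convex combinations of terms of $\vec\mu$.
\item $\vec\mu$ measures $X\subseteq\omega$ if $\lim_n\mu_n(X)$ exists.
\item For $g\in\omega^\omega$, $\vec\mu$ is $g$-sparse if $g(\max\supp(\mu_n))<\min\supp(\mu_{n+1})$ for almost all $n$.
\item $\av(\vec\mu)$ is the block sequence whose $k$-th term is $2^{-k}\sum_{2^k\leq n<2^{k+1}}\mu_n$.
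\end{enumerate}
\end{dfn}

Suppose $\vec\nu\preceq\vec\mu$. The supports tend to infinity, so for each $l$ almost all $\nu_k$ are convex combinations of $\{\mu_n:n\geq l\}$. It follows that $\preceq$ is transitive, that $\vec\nu$ is $g$-sparse if $\vec\mu$ is, and that for all $X$,
\begin{equation}\label{squeeze}
\liminf_n\mu_n(X)\leq\liminf_k\nu_k(X)\leq\limsup_k\nu_k(X)\leq\limsup_n\mu_n(X).
\end{equation}

\begin{dfn}
A convex tower is a $\preceq$-decreasing sequence $\mathcal{T}=\langle\vec\mu^\alpha:\alpha<\kappa\rangle$ of block sequences, where $\kappa$ is regular and uncountable. We call the $\vec\mu^\alpha$ its levels. The tower is:
\begin{enumerate}
\item total, if every $X\subseteq\omega$ is measured by some level;
\item sparse, if for every $g\in\omega^\omega$ some level is $g$-sparse;
\item diffuse, if $\vec\mu^{\alpha+1}\preceq\av(\vec\mu^\alpha)$ for all $\alpha$.
\end{enumerate}
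If $\vec\mu^\alpha$ measures $X$, we write $\mu_{\mathcal{T}}(X)=\lim_n\mu^\alpha_n(X)$.
\end{dfn}

By (\ref{squeeze}), $\mu_{\mathcal{T}}(X)$ does not depend on $\alpha$. Since $\kappa$ has uncountable cofinality, in a total tower any countably many sets are measured by all sufficiently late levels. For the same reason, to show that $X$ is measured by some level it suffices to find, for each $\varepsilon>0$, an $\alpha$ with
\begin{equation}\label{oscillation}
\limsup_n\mu_n^\alpha(X)-\liminf_n\mu_n^\alpha(X)\leq\varepsilon.
\end{equation}
Note also that a sparse tower remains sparse in $\omega^\omega$-bounding extensions.

For $\mu\in M$, let $\sqrt\mu$ be the unit vector $i\mapsto\mu(\{i\})^{1/2}$. Let $P_{\vec\mu}$ be the projection onto the closed span of $\{\sqrt{\mu_n}:n\in\omega\}$. If $\nu=\sum_nt_n\mu_n$, then $\sqrt\nu=\sum_n\sqrt{t_n}\sqrt{\mu_n}$, because the supports are disjoint. Therefore $\vec\nu\preceq\vec\mu$ implies $P_{\vec\nu}\leq^*P_{\vec\mu}$.

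\begin{prp}\label{tower_to_state}
If $\langle\vec\mu^\alpha:\alpha<\kappa\rangle$ is a total and sparse convex tower, then the projections $P_\alpha=P_{\vec\mu^\alpha}$ form a tower which generates a singular pure state.
\end{prp}

\begin{proof}
We first show that for every $T\in\mathcal{B}(H)$ there are $\beta<\kappa$ and $c\in\mathbb{C}$ such that $P_\beta(T-c)P_\beta$ is compact. Choose $g$ such that
$$\Vert P_{\omega\setminus g(m)}RP_{[0,m]}\Vert\leq2^{-m}\quad\text{for all }m\in\omega\text{ and }R\in\{T,T^*\}.$$
Let $\vec\mu^\alpha$ be $g$-sparse and put $\xi_n=\sqrt{\mu_n^\alpha}$. By Bessel's inequality, the sum
$$\sum_{k>n}\left(|\langle T\xi_n,\xi_k\rangle|^2+|\langle T\xi_k,\xi_n\rangle|^2\right)$$
is finite for all $n$, and at most $2\cdot4^{-n}$ for almost all $n$.

Let $a\in\ell_\infty$ take the value $\langle T\xi_n,\xi_n\rangle$ on $\supp(\mu_n^\alpha)$ and $0$ elsewhere, and let $M_a$ be the operator of multiplication by $a$. The matrix of $P_\alpha(T-M_a)P_\alpha$ with respect to the $\xi_n$ has zero diagonal and square summable entries, so this operator is compact. Since $a$ is a uniform limit of functions with finite range, there is $\beta\geq\alpha$ such that $\int a\,d\mu_k^\beta$ converges, say to $c$. The operator $P_\beta M_aP_\beta$ is diagonal with respect to the vectors $\sqrt{\mu_k^\beta}$, and these integrals are its entries. So $P_\beta(M_a-c)P_\beta$ is compact. As $P_\beta\leq^*P_\alpha$, the operator $P_\beta(T-c)P_\beta$ is compact too.

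The $P_\alpha$ are $\leq^*$-decreasing and have infinite rank, so $S(\{P_\alpha:\alpha<\kappa\})$ is non-empty by compactness. By (\ref{compress}), all its members take the value $c$ at $T$. Hence it has a single member $\varphi$. If $Q$ is a projection with $\varphi(Q)=1$, then for $T=Q$ we have $c=1$. So $P_\beta(1-Q)P_\beta$ is compact, which means that $P_\beta\leq^*Q$.
\end{proof}

\begin{prp}\label{construction}
Assume $\mathfrak{p}=\mathfrak{c}$. There is a total, sparse and diffuse convex tower of length $\mathfrak{c}$ which remains total after adding any number of random reals.
\end{prp}

\begin{proof}
First, any $\preceq$-decreasing sequence $\langle\vec\nu^\beta:\beta<\alpha\rangle$ with $0<\alpha<\mathfrak{p}$ has a lower bound. Indeed, let $C_{\beta,l}$ be the set of members of $M$ which are convex combinations of $\{\nu_n^\beta:n\geq l\}$. Finitely many of these sets have infinite intersection, so the family has an infinite pseudointersection $C$. The supports of the members of $C$ tend to infinity, and any block sequence taken from $C$ is a lower bound.

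Let $\langle h_\alpha:\alpha<\mathfrak{c}\rangle$ enumerate the Borel functions from $2^\omega$ to $\mathcal{P}(\omega)$, and let $\langle g_\alpha:\alpha<\mathfrak{c}\rangle$ enumerate $\omega^\omega$. We construct the levels so that $\vec\mu^\alpha\preceq\av(\vec\mu^\beta)$ for $\beta<\alpha$. At step $\alpha$, let $\vec\nu$ be a lower bound of $\langle\av(\vec\mu^\beta):\beta<\alpha\rangle$.

The functions $f_n(z)=\nu_n(h_\alpha(z))$ are bounded in $L^2(2^\omega)$, so a subsequence converges weakly to some $f$. By Mazur's theorem, $f$ is in the norm closure of the convex hull of $\{f_n:n\geq l\}$ for every $l$. We can therefore choose rational convex combinations $\mu^\alpha_k$ of terms of $\vec\nu$ which form a $g_\alpha$-sparse block sequence and satisfy
$$\int|\mu_k^\alpha(h_\alpha(z))-f(z)|^2\,dz\leq2^{-k}.$$
Then $\vec\mu^\alpha$ measures $h_\alpha(z)$ for all $z$ outside a null set.

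The tower is sparse and diffuse, and the constant functions $h_\alpha$ show that it is total. In a random extension of $V$, every subset of $\omega$ has the form $h_\alpha(r)$, where $r$ is random over $V$. The set of $z$ such that $\vec\mu^\alpha$ measures $h_\alpha(z)$ is a Borel set of measure one coded in $V$, so it contains $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_random}]
Let $\mathcal{T}$ be given by Proposition \ref{construction}. The measure algebra is c.c.c. and $\omega^\omega$-bounding, so in the extension $\mathcal{T}$ is a total and sparse convex tower of length $\kappa$, and $\mathfrak{d}=\kappa$. The extension also satisfies $\lambda=\mathsf{cov}(\mathcal{N})\leq\mathfrak{r}\leq\mathfrak{u}\leq\mathfrak{c}=\lambda$. Proposition \ref{tower_to_state} gives the pure state and $\mathfrak{u}^*\leq\kappa$, while Proposition \ref{bounds} gives $\mathfrak{u}^*\geq\kappa$.
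\end{proof}

\noindent\textbf{Remark.} The state in Proposition \ref{tower_to_state} satisfies $\varphi(P_X)=\mu_{\mathcal{T}}(X)$. Suppose a level $\vec\mu$ measures the sets $X_0\supseteq X_1\supseteq\cdots$. If $n(k)$ tends to infinity slowly enough, then $\bigcup_k(X_{n(k)}\cap\supp(\mu_k))$ is a pseudointersection of measure $\inf_n\mu_{\mathcal{T}}(X_n)$. That is, $\mu_{\mathcal{T}}$ is a $P$-measure.

\section{Preserving convex towers.}

In this section we define the forcing used for Theorems \ref{thm_reaping} and \ref{thm_ppoints}, and we prove two preservation theorems, one for successor steps and one for limit steps. As in \cite{shelah_i,shelah_nwd}, a condition partitions a large set into small classes, and each class carries one free variable. Here the variable takes the same value at every point of its class, which will be needed in Lemma \ref{kill_state}.

For an ideal $\mathscr{I}$ on $\omega$, we write $\mathscr{I}^*$ for the dual filter. The ideal is called saturated when every antichain of $\mathcal{P}(\omega)/\mathscr{I}$ is countable.

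\begin{dfn}
A weighted $\mathscr{I}$-partition is a sequence $\mathcal{E}=\langle(E_n,w_n):n\in\omega\rangle$ such that:
\begin{enumerate}
\item The classes $E_n$ are pairwise disjoint non-empty members of $\mathscr{I}$, and the set $\dom(\mathcal{E})=\bigcup_nE_n$ is in $\mathscr{I}^*$.
\item The weights $w_n$ are positive integers which tend to infinity.
\end{enumerate}
We write $\mathcal{E}'\leq\mathcal{E}$ if each $E'_m$ is a union of classes of $\mathcal{E}$, and $w_m'\leq w_n$ whenever $E_n\subseteq E_m'$. The result of deleting the first $n$ pairs from $\mathcal{E}$ is denoted by $\mathcal{E}/n$.
\end{dfn}

Let $\Pi(\mathcal{E})=\prod_k2^{w_k}$ and $\Pi_n(\mathcal{E})=\prod_{k<n}2^{w_k}$, where $2^w$ is the set of binary strings of length $w$. For $y$ in one of these sets, define the closed set
$$[y]_{\mathcal{E}}=\{x\in(2^\omega)^\omega:(\forall k\in\dom(y))(\forall i\in E_k)(y(k)\subseteq x(i))\}.$$
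The set $[\mathcal{E}]=\bigcup\{[y]_{\mathcal{E}}:y\in\Pi(\mathcal{E})\}$ is closed as well.

\begin{dfn}
The forcing $\mathbb{K}(\mathscr{I})$ consists of the pairs $p=(K_p,\mathcal{E}_p)$ such that $\mathcal{E}_p$ is a weighted $\mathscr{I}$-partition, and $K_p$ is a compact subset of $[\mathcal{E}_p]$ which meets $[y]_{\mathcal{E}_p}$ for every $y\in\Pi(\mathcal{E}_p)$. We let $q\leq p$ if $K_q\subseteq K_p$ and $\mathcal{E}_q\leq\mathcal{E}_p$.
\end{dfn}

\noindent\textbf{Notation.} Let $\rho_p:K_p\to\Pi(\mathcal{E}_p)$ be the continuous surjection which sends $x$ to the unique $y$ with $x\in[y]_{\mathcal{E}_p}$. For $s\in\Pi_n(\mathcal{E}_p)$, let $p^s=(K_p\cap[s]_{\mathcal{E}_p},\mathcal{E}_p/n)$. This is a condition below $p$, and $p^t\leq p^s$ when $s\subseteq t$.

\begin{lemma}\label{basic}
Let $p\in\mathbb{K}(\mathscr{I})$ and $n\in\omega$.
\begin{enumerate}
\item If $\mathcal{E}'\leq\mathcal{E}_p$, then $p\rest\mathcal{E}'=(K_p\cap[\mathcal{E}'],\mathcal{E}')$ is a condition below $p$.
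\item If finitely many closed sets cover $K_p$, one of them contains $K_q$ for some $q\leq p$.
\item The set $\{p^s:s\in\Pi_n(\mathcal{E}_p)\}$ is predense below $p$.
\item If $\mathcal{D}$ is open and dense, there is $q\leq p$ such that $\mathcal{E}_q$ and $\mathcal{E}_p$ have the same first $n$ pairs, and $q^s\in\mathcal{D}$ for all $s\in\Pi_n(\mathcal{E}_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $y'\in\Pi(\mathcal{E}')$, choose $y\in\Pi(\mathcal{E}_p)$ with $y'(m)\subseteq y(k)$ whenever $E_k\subseteq E_m'$. Then $[y]_{\mathcal{E}_p}\subseteq[y']_{\mathcal{E}'}$, so $K_p$ meets the latter set.

(2) The closed sets $\rho_p[K_p\cap Z]$, for $Z$ in the cover, cover $\Pi(\mathcal{E}_p)$. So one of them contains all extensions of some $s$. Take $q=(K_p\cap Z\cap[s]_{\mathcal{E}_p},\mathcal{E}_p/|s|)$.

(3) Let $q\leq p$. By (2), we may assume that $K_q\subseteq[s]_{\mathcal{E}_p}$ for some $s\in\Pi_n(\mathcal{E}_p)$. For large $m$ we have $\mathcal{E}_q/m\leq\mathcal{E}_p/n$, and then $q\rest(\mathcal{E}_q/m)\leq p^s$.

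(4) Let $s_1,\ldots,s_m$ enumerate $\Pi_n(\mathcal{E}_p)$, and put $\mathcal{R}_0=\mathcal{E}_p/n$. For $l=1,\ldots,m$, choose $r_l\in\mathcal{D}$ below $p^{s_l}\rest\mathcal{R}_{l-1}$, and put $\mathcal{R}_l=\mathcal{E}_{r_l}$. Let $\mathcal{E}_q$ consist of the first $n$ pairs of $\mathcal{E}_p$ followed by $\mathcal{R}_m$, and let $K_q=\bigcup_lK_{r_l}\cap[\mathcal{R}_m]$. The sets $[s_l]_{\mathcal{E}_p}$ are pairwise disjoint, so $q^{s_l}=r_l\rest\mathcal{R}_m\in\mathcal{D}$.
\end{proof}

By (2) and compactness, the sets $K_p$ with $p$ in the generic filter, interpreted in the extension, have exactly one common point. We denote it by $\dot x_{gen}$.

The next proof builds a binary tree of fusion sequences and uses saturation to select a branch. This argument is taken from \cite[Section 4]{cancino}, where it is phrased as a game.

\begin{lemma}\label{fusion}
Let $\mathscr{I}$ be saturated, let $p\in\mathbb{K}(\mathscr{I})$, and let $\mathcal{D}_n$, $n\in\omega$, be open dense sets. Let $N\prec H(\theta)$ contain $\mathscr{I}$, $p$ and each $\mathcal{D}_n$. Then there is $q\leq p$, with weights $w_n=n+1$, such that $q^s$ extends a member of $\mathcal{D}_n\cap N$ for all $n$ and all $s\in\Pi_{n+1}(\mathcal{E}_q)$.
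\end{lemma}

\begin{proof}
List $2^{<\omega}$ in order type $\omega$, with shorter sequences first. Following this list, we choose conditions $q_\sigma\in N$. For $\sigma$ of length $n$, the partition of $q_\sigma$ will consist of pairs $(F_{\sigma\rest1},1),\ldots,(F_{\sigma\rest n},n)$, followed by a weighted $\mathscr{I}$-partition $\mathcal{R}_\sigma$ whose weights exceed $n$. The $\mathcal{R}_\sigma$ will decrease along the list. Start with $q_\emptyset=p$.

Let $\sigma$ have length $n+1$ and let $\tau$ be its predecessor in the list, so that $\mathcal{R}_\tau\leq\mathcal{R}_{\sigma\rest n}$. Let $\mathcal{R}'_\sigma=\mathcal{R}_\tau/k$, where $k\geq1$ is so large that $\dom(\mathcal{R}'_\sigma)\cap[0,n]=\emptyset$. Put
$$F_\sigma=\dom(\mathcal{R}_{\sigma\rest n})\setminus\dom(\mathcal{R}_\sigma').$$
This is a non-empty member of $\mathscr{I}$. It is a union of classes of $\mathcal{R}_{\sigma\rest n}$, all of weight at least $n+1$. So $(F_{\sigma\rest1},1),\ldots,(F_\sigma,n+1)$, followed by $\mathcal{R}'_\sigma$, is below the partition of $q_{\sigma\rest n}$.

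Working in $N$, restrict $q_{\sigma\rest n}$ to this partition, and apply Lemma \ref{basic}(4) with $n+1$ and $\mathcal{D}_n$. Then use Lemma \ref{basic}(1) to delete finitely many classes after the first $n+1$, so that the later weights exceed $n+1$. The result is $q_\sigma\leq q_{\sigma\rest n}$. It satisfies $\mathcal{R}_\sigma\leq\mathcal{R}'_\sigma$, and $q_\sigma^s\in\mathcal{D}_n\cap N$ for all $s$ of length $n+1$.

The sets $L_\sigma=\dom(\mathcal{R}'_\sigma)\setminus\dom(\mathcal{R}_\sigma)$ are pairwise disjoint members of $\mathscr{I}$. For $b\in2^\omega$, let $L_b=\bigcup_{n\geq1}L_{b\rest n}$. If $b\neq b'$, then $L_b\cap L_{b'}\in\mathscr{I}$. By saturation we can fix $b$ with $L_b\in\mathscr{I}$. Since $\bigcap_n\dom(\mathcal{R}_{b\rest n})=\emptyset$, we have
$$\bigcup_{n\geq1}F_{b\rest n}=\dom(\mathcal{E}_p)\setminus L_b\in\mathscr{I}^*.$$
Let $\mathcal{E}_q=\langle(F_{b\rest(n+1)},n+1):n\in\omega\rangle$ and $K_q=\bigcap_nK_{q_{b\rest n}}$. Then $K_q\subseteq[\mathcal{E}_q]$. For $y\in\Pi(\mathcal{E}_q)$, the compact sets $K_{q_{b\rest n}}\cap[y\rest n]_{\mathcal{E}_q}$ are non-empty and decreasing, so $K_q$ meets $[y]_{\mathcal{E}_q}$. Thus $q$ is a condition.

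Each pair of $\mathcal{E}_q$ occurs in the partition of $q_{b\rest m}$ for all large $m$, so $q\leq q_{b\rest n}$ for all $n$. Finally, $q^s\leq q^s_{b\rest(n+1)}$ for $s\in\Pi_{n+1}(\mathcal{E}_q)$.
\end{proof}

\begin{crl}\label{proper}
For saturated $\mathscr{I}$, the forcing $\mathbb{K}(\mathscr{I})$ is proper and has the Sacks property.
\end{crl}

\begin{proof}
If $N$ is countable and the $\mathcal{D}_n$ enumerate the open dense sets in $N$, then $q$ is $N$-generic by Lemma \ref{basic}(3). If $\mathcal{D}_n$ is the set of conditions which decide $\dot f(n)$, then $q$ leaves at most $2^{(n+1)(n+2)/2}$ possible values for $\dot f(n)$, and this bound does not depend on $\dot f$.
\end{proof}

From now on, all convex towers have length $\omega_1$. For $g\in\omega^\omega$ and $A\subseteq\omega$, the $g$-neighbourhood of $A$ is
$$A^g=\{i\in\omega:(\exists n\in A)(i\leq g(n)\land n\leq g(i))\}.$$
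It grows with $A$ and with $g$.

\begin{dfn}
A total convex tower $\mathcal{T}$ avoids $\mathscr{I}$ if for every $f:\omega\to\omega$ with all fibers in $\mathscr{I}$, every $g\in\omega^\omega$ and every $\varepsilon>0$, there is $A\subseteq\omega$ such that $f^{-1}[A]\in\mathscr{I}^*$ and $\mu_{\mathcal{T}}(A^g)<\varepsilon$.
\end{dfn}

\begin{thm}\label{successor}
Let $\mathscr{I}$ be saturated, and let $\mathcal{T}$ be a total convex tower which avoids $\mathscr{I}$. Then $\mathbb{K}(\mathscr{I})$ forces that $\mathcal{T}$ is total.
\end{thm}

\begin{proof}
Fix a name $\dot X$ for a subset of $\omega$, a condition $p$ and $\varepsilon\in(0,1)$. As $\omega_1$ is preserved, it suffices to find $q\leq p$ and a level for which $q$ forces (\ref{oscillation}) with $3\varepsilon$ in place of $\varepsilon$.

By Lemma \ref{fusion}, we may assume that $p^s$ decides $\dot X\cap|s|$ for every $s$. Write $\mathcal{E}_p=\langle(E_n,w_n):n\in\omega\rangle$, $\Pi=\Pi(\mathcal{E}_p)$ and $\Pi_n=\Pi_n(\mathcal{E}_p)$. Define $h:\Pi\to\mathcal{P}(\omega)$ by requiring that $p^{y\rest n}\Vdash\dot X\cap n=h(y)\cap n$ for all $n$.

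Cover $[0,1]$ by finitely many open intervals of length $\varepsilon$. For one of them, say $O$, the set $\{y:\mu_{\mathcal{T}}(h(y))\in O\}$ is somewhere dense. So there is $s_0$ such that every $s\in\bigcup_n\Pi_n$ extending $s_0$ has an extension $y_s\in\Pi$ with $\mu_{\mathcal{T}}(h(y_s))\in O$. Let $\vec\nu$ be a level which measures all the sets $h(y_s)$, and put $a_j=\min\supp(\nu_j)$ and $b_j=\max\supp(\nu_j)$. Choose $c,g\in\omega^\omega$ such that:
\begin{enumerate}
\item $c(n)\geq n$, and $\nu_j(h(y_s))\in O$ whenever $s_0\subseteq s\in\Pi_n$ and $a_j\geq c(n)$.
\item $g(n)\geq b_j$ whenever $a_j\leq c(n+1)$.
\end{enumerate}
Let $f$ take the value $n$ on $E_n$ and $0$ outside $\dom(\mathcal{E}_p)$. Since $\mathcal{T}$ avoids $\mathscr{I}$, there is $A=\{n_0<n_1<\cdots\}$ such that $\bigcup_{n\in A}E_n\in\mathscr{I}^*$ and $\mu_{\mathcal{T}}(A^g)<\varepsilon$. After deleting finitely many points, $n_0\geq|s_0|$.

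Let $Z$ be the set of $y\in\Pi$ extending $s_0$ such that for every $k$,
$$y\rest n_{k+1}\subseteq y_s,\quad\text{where }s=y\rest(n_k+1).$$
This set is closed, and its members take arbitrary values on the coordinates in $A$. Therefore
$$q=\left(\rho_p^{-1}[Z],\langle(E_{n_k},w_{n_k}):k\in\omega\rangle\right)$$
is a condition below $p$.

Call $j$ safe if $c(n_k+1)\leq a_j\leq b_j<n_{k+1}$ for some $k$. In this case, for $y\in Z$ and $s=y\rest(n_k+1)$, the sets $h(y)$ and $h(y_s)$ agree below $n_{k+1}$, so $\nu_j(h(y))\in O$. The condition $q$ is compatible with $p^t$ only if $t$ is an initial segment of a member of $Z$. By Lemma \ref{basic}(3), it follows that $q\Vdash\nu_j(\dot X)\in O$ for every safe $j$.

Now suppose that $j$ is not safe and $b_j\geq n_0$. Let $k$ be such that $n_k\leq b_j<n_{k+1}$. Then $a_j<c(n_k+1)$. For $i\in\supp(\nu_j)$, clause (2) gives $i\leq b_j\leq g(n_k)$. Since $a_j\leq c(i+1)$, it also gives $n_k\leq b_j\leq g(i)$. Hence $\supp(\nu_j)\subseteq A^g$.

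Let $\vec\eta\preceq\vec\nu$ be a level which measures $A^g$. For almost all $l$, $\eta_l$ is a convex combination of terms $\nu_j$ with $b_j\geq n_0$, and the unsafe terms have total weight at most $\eta_l(A^g)<\varepsilon$. For these $l$, the condition $q$ forces that $\eta_l(\dot X)$ is within $\varepsilon$ of the interval $O$, as required.
\end{proof}

\begin{thm}\label{limit}
Let $\mathcal{T}=\langle\vec\mu^\alpha:\alpha<\omega_1\rangle$ be a convex tower, and let $\langle\mathbb{P}_\beta,\dot{\mathbb{Q}}_\beta:\beta<\delta\rangle$ be a countable support iteration of proper forcings of limit length. If every $\mathbb{P}_\beta$, $\beta<\delta$, forces that $\mathcal{T}$ is total and sparse, then $\mathbb{P}_\delta$ forces that $\mathcal{T}$ is total.
\end{thm}

\begin{proof}
No reals appear at stages of uncountable cofinality, so we may fix a sequence $0=\delta_0<\delta_1<\cdots$ cofinal in $\delta$. Write $\mathbb{P}=\mathbb{P}_\delta$, let $G_n$ denote the generic filter on $\mathbb{P}_{\delta_n}$, and put $\mathbb{P}/G_n=\{r\in\mathbb{P}:r\rest\delta_n\in G_n\}$. A dense subset of $\mathbb{P}$ which lies in $V$ has dense trace on $\mathbb{P}/G_n$. Fix $p\in\mathbb{P}$, a name $\dot X$ for a subset of $\omega$, a number $\varepsilon>0$, and a finite cover of $[0,1]$ by open intervals of length $\varepsilon$.

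Let $O$ be an interval in the cover. An $O$-promise is a triple $(r,n,\dot Y)$, where $r\in\mathbb{P}$ and $\dot Y$ is a nice $\mathbb{P}_{\delta_n}$-name for a subset of $\omega$, such that for some $\alpha<\omega_1$ and $l\in\omega$ the condition $r\rest\delta_n$ forces:
\begin{enumerate}
\item[(a)] For every $m$, some $r'\leq r$ in $\mathbb{P}/G_n$ decides $\dot X\cap[0,m]$ to be the finite set $\dot Y[G_n]\cap[0,m]$.
\item[(b)] $\mu_{\mathcal{T}}(\dot Y)\in O$, and $\mu^\alpha_i(\dot Y)\in O$ for all $i\geq l$.
\end{enumerate}

For any $r$ and $n$, a decreasing sequence in $\mathbb{P}/G_n$ which decides longer and longer parts of $\dot X$ gives a name $\dot Y$ satisfying (a). Clause (a) persists when only $r\rest\delta_n$ is strengthened. Since $\mathcal{T}$ is total in $V[G_n]$, such a strengthening gives (b) for some $O$. It follows that there are $p'\leq p$ and $O$ with this property:
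\begin{enumerate}
\item[$(*)$] For all $r\leq p'$ and $j\in\omega$, there is an $O$-promise $(r',n,\dot Y)$ with $r'\leq r$ and $n>j$.
\end{enumerate}
Indeed, otherwise we could go through the finitely many intervals, and reach a condition below which there are no promises with large $n$. Fix $p'$ and $O$.

Let $N\prec H(\theta)$ be countable and contain everything defined so far, and let $\gamma=N\cap\omega_1$. Choose an $O$-promise $(r^0,n^0,\dot Y^0)\in N$ with $r^0\leq p'$ and $n^0>0$. Its witness $\alpha$ can be taken below $\gamma$. As $O$ is convex, there is $i_0$ such that $r^0\rest\delta_{n^0}$ forces $\mu_i^\gamma(\dot Y^0)\in O$ for all $i\geq i_0$. Call an $O$-promise $(r,n,\dot Y)$ good if it belongs to $N$, $r\leq p'$, and $r\rest\delta_n$ forces $\mu_i^\gamma(\dot Y)\in O$ for all $i\geq i_0$.

\medskip
\noindent\textbf{Claim.} \emph{Suppose that $G_j$ contains an $N$-generic condition, and that $(r,j,\dot Y)$ is a good promise with $r\in\mathbb{P}/G_j$. Then there is a good promise $(r',n,\dot Y')$ such that $r'\leq r$, $r'\in\mathbb{P}/G_j$, $n>j$, and $r'$ forces $\mu_i^\gamma(\dot X)\in O$ for $i_0\leq i<j$.}
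\medskip

To prove the claim, work in $V[G_j]$ and let $Y=\dot Y[G_j]$. By (a) and $(*)$, for each $m$ there is an $O$-promise $(r_m,n_m,\dot Y_m)$, with witnesses $\alpha_m$ and $l_m$, such that $r_m\leq r$, $r_m\in\mathbb{P}/G_j$, $n_m>j$, and
$$r_m\Vdash\dot X\cap[0,m]=Y\cap[0,m].$$
By (a) for this promise, $r_m\rest\delta_{n_m}$ forces $\dot Y_m\cap[0,m]=Y\cap[0,m]$. We take the whole sequence in $N[G_j]$, so each of its terms is in $N$.

Still in $N[G_j]$, choose $\beta<\omega_1$ above all the $\alpha_m$. Choose $g\in\omega^\omega$ such that every term of $\vec\mu^\beta$ with support above $g(m)$ is a convex combination of $\{\mu_i^{\alpha_m}:i\geq l_m\}$. Then choose a level $\vec\nu\preceq\vec\mu^\beta$ which is $g$-sparse and measures $Y$. Its index is in $N[G_j]\cap\omega_1=\gamma$, so $\vec\mu^\gamma\preceq\vec\nu$. Now choose, in this order:
\begin{enumerate}
\item $k_0$ such that for all $k\geq k_0$, we have $\nu_k(Y)\in O$, the measure $\nu_k$ is a convex combination of terms of $\vec\mu^\beta$, and $g(\max\supp(\nu_k))<\min\supp(\nu_{k+1})$;
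\item $i_1\geq j$ such that for all $i\geq i_1$, $\mu_i^\gamma$ is a convex combination of $\{\nu_k:k\geq k_0\}$;
\item $k_1\geq k_0$ such that $m=\max\supp(\nu_{k_1})$ lies above $\supp(\mu_i^\gamma)$ for all $i<i_1$.
\end{enumerate}
The condition $r_m\rest\delta_{n_m}$ forces $\nu_k(\dot Y_m)\in O$ for all $k\geq k_0$. For $k\leq k_1$, this holds because $\dot Y_m$ agrees with $Y$ on $[0,m]$. For $k>k_1$, the support of $\nu_k$ lies above $g(m)$, so $\nu_k$ is a convex combination of $\{\mu_i^{\alpha_m}:i\geq l_m\}$, and (b) applies.

By convexity, the same condition forces $\mu_i^\gamma(\dot Y_m)\in O$ for $i\geq i_1$. For $i_0\leq i<i_1$, the support of $\mu_i^\gamma$ is contained in $[0,m]$, where both $\dot Y_m$ and $\dot X$ are forced to agree with $Y$, and we have $\mu_i^\gamma(Y)\in O$. So $(r_m,n_m,\dot Y_m)$ proves the claim.

\medskip
We now construct $(N,\mathbb{P}_{\delta_j})$-generic conditions $q_j$ with $q_{j+1}\rest\delta_j=q_j$, together with $\mathbb{P}_{\delta_j}$-names for good promises $(r^j,n^j,\dot Y^j)$. The condition $q_j$ will force that $r^j\in\mathbb{P}/G_j$, that $n^j>j$, and that $r^j\leq r^{j-1}$ if $j>0$. We start with the trivial $q_0$ and the promise chosen above.

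Given stage $j$, the properness extension lemma (see \cite[Section 2]{abraham}) provides an $N$-generic $q_{j+1}$, with $q_{j+1}\rest\delta_j=q_j$, which forces $r^j\rest\delta_{j+1}\in G_{j+1}$. In $V[G_{j+1}]$, keep the current promise if $n^j>j+1$, and replace it using the claim if $n^j=j+1$.

The condition $q=\bigcup_jq_j$ forces that $r^j\rest\delta_n\in G_n$ for all $j$ and $n$. Hence it forces that every $r^j$, and so also $p$, is in the generic filter on $\mathbb{P}$. It also forces that the claim is applied infinitely often. Therefore $q$ forces $\mu_i^\gamma(\dot X)\in O$ for all $i\geq i_0$, which gives (\ref{oscillation}).
\end{proof}

\section{Killing pure states.}

For a singular state $\varphi$, let $\mathscr{I}_\varphi=\{X\subseteq\omega:\varphi(P_X)=0\}$. The quotient $\mathcal{P}(\omega)/\mathscr{I}_\varphi$ carries a strictly positive finitely additive probability measure, so $\mathscr{I}_\varphi$ is saturated.

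\begin{lemma}\label{kill_state}
Let $\mathcal{P}$ be a set of projections and $\varphi\in S(\mathcal{P})$. Then $\mathbb{K}(\mathscr{I}_\varphi)$ adds a partition $\omega=X_0\cup X_1$ such that $S(\mathcal{P}\cup\{P_{X_0}\})$ and $S(\mathcal{P}\cup\{P_{X_1}\})$ are non-empty in every further extension. In particular, $\mathcal{P}$ determines no state in such an extension.
\end{lemma}

\begin{proof}
Let $\dot X_e=\{i:\dot x_{gen}(i)(0)=e\}$ for $e\in2$. Fix a condition $p$, a finite $F\subseteq\mathcal{P}$, $n\geq1$ and $e\in2$. The set $D=\dom(\mathcal{E}_p)$ satisfies $\varphi(P_D)=1$. By Lemma \ref{vectors}, there is a unit vector $\xi$, with finite support in $D\setminus n$, such that $\langle P\xi,\xi\rangle>1-1/n$ for $P\in F$.

Take $m$ such that the first $m$ classes of $\mathcal{E}_p$ cover $\supp(\xi)$, and take $s\in\Pi_m(\mathcal{E}_p)$ with $s(k)(0)=e$ for all $k<m$. Then $p^s\Vdash\supp(\xi)\subseteq\dot X_e$. By genericity, both $X_0$ and $X_1$ satisfy clause (2) of Lemma \ref{vectors}.
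\end{proof}

Assume $\mathsf{CH}$ in $V$. Then there are $2^{\omega_1}$ selective ultrafilters, so we can fix pairwise non-isomorphic selective ultrafilters $\mathcal{W}_\zeta$, $\zeta<\omega_2$. Each $\mathcal{W}_\zeta$ is generated, modulo finite sets, by a $\subseteq^*$-decreasing sequence of length $\omega_1$. Replace each set in this sequence by the block sequence of the point masses at its elements. This gives a convex tower $\mathcal{T}_\zeta$, which is sparse by selectivity. In an extension, $\mathcal{T}_\zeta$ is total if and only if $\mathcal{W}_\zeta$ generates an ultrafilter, and we then denote this ultrafilter by $\mathcal{W}_\zeta$ too.

\begin{lemma}\label{few_losses}
Let $V'$ be a proper $\omega^\omega$-bounding extension of $V$ which satisfies $\mathsf{CH}$, and let $\mathscr{I}$ be a saturated ideal in $V'$. Then, in $V'$, at most $\omega_1$ of the towers $\mathcal{T}_\zeta$ are total and do not avoid $\mathscr{I}$.
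\end{lemma}

\begin{proof}
If $\mathcal{T}_\zeta$ is total and does not avoid $\mathscr{I}$, there are $f$, with fibers in $\mathscr{I}$, and $g$ such that
\begin{equation}\label{bad}
A^g\in\mathcal{W}_\zeta\quad\text{whenever}\quad f^{-1}[A]\in\mathscr{I}^*.
\end{equation}
After increasing $g$, we may assume that $g\in V$. There are $\omega_1$ such pairs $(f,g)$, so it suffices to fix one and show that (\ref{bad}) holds for only countably many $\zeta$ with $\mathcal{T}_\zeta$ total.

In $V$, choose an interval partition $\langle I_k:k\in\omega\rangle$ with $g(i)<\min(I_{k+2})$ for all $i\in I_k$. Let $e$ take the value $k$ on $I_k$. Then $i\in\{n\}^g$ implies $|e(i)-e(n)|\leq1$. The set
$$\mathscr{J}=\{B\subseteq\mathbb{Z}:(e\circ f)^{-1}[B]\in\mathscr{I}\}$$
is a saturated ideal. For $d\in\{-1,0,1\}$, let $\mathcal{W}_{\zeta,d}$ be the image of $\mathcal{W}_\zeta$ under the map $i\mapsto e(i)+d$. This map is finite-to-one and lies in $V$, where it is injective on a member of $\mathcal{W}_\zeta$. As the $\mathcal{W}_\zeta$ are non-isomorphic in $V$, for fixed $d$ the ultrafilters $\mathcal{W}_{\zeta,d}$ are pairwise distinct.

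If (\ref{bad}) holds, then $\mathcal{W}_{\zeta,d}\cap\mathscr{J}=\emptyset$ for some $d$. Otherwise a single $B\in\mathscr{J}$ would belong to all three ultrafilters. For $A=\omega\setminus e^{-1}[B]$ we would have $f^{-1}[A]\in\mathscr{I}^*$, while $A^g$ would be disjoint from $\{i:e(i)-1,e(i),e(i)+1\in B\}\in\mathcal{W}_\zeta$.

Finally, suppose $\mathcal{W}_{\zeta,d}\cap\mathscr{J}=\emptyset$. This ultrafilter is generated by a $\subseteq^*$-decreasing sequence of length $\omega_1$. By saturation, the sequence is eventually constant modulo $\mathscr{J}$, with some value $B\notin\mathscr{J}$. Then $\mathcal{W}_{\zeta,d}$ is contained in the proper filter $\{Y:B\setminus Y\in\mathscr{J}\}$, so it equals this filter. Thus $B$ represents an atom of $\mathcal{P}(\mathbb{Z})/\mathscr{J}$, and this atom determines $\mathcal{W}_{\zeta,d}$. There are only countably many atoms.
\end{proof}

We use the following standard facts (see \cite{abraham,bj}). Assume $\mathsf{GCH}$, and consider a countable support iteration of length $\omega_2$ of proper forcings of size $\mathfrak{c}$ with the Sacks property. Then the iteration is proper, has the Sacks property and is $\omega_2$-c.c. The intermediate models $V[G_\alpha]$, $\alpha<\omega_2$, satisfy $\mathsf{CH}$. In the final model $\mathfrak{d}=\omega_1$ and $\mathfrak{c}\leq\omega_2$, and every set of at most $\omega_1$ reals belongs to an intermediate model. By Corollary \ref{proper}, all this applies when the iterands are of the form $\mathbb{K}(\mathscr{I})$ with $\mathscr{I}$ saturated.

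\begin{proof}[Proof of Theorem \ref{thm_reaping}]
Assume $\mathsf{GCH}$ and fix the towers $\mathcal{T}_\zeta$. We iterate with countable support for $\omega_2$ steps. At step $\alpha$, a bookkeeping function gives a set $\mathcal{P}_\alpha\in V[G_\alpha]$ of at most $\omega_1$ projections, in such a way that every set of this kind in the final model is listed. We choose a singular state $\varphi_\alpha\in V[G_\alpha]$, which belongs to $S(\mathcal{P}_\alpha)$ if that set is non-empty, and we force with $\mathbb{K}(\mathscr{I}_{\varphi_\alpha})$.

If $S(\mathcal{P}_\alpha)$ is empty in $V[G_\alpha]$, it stays empty by Lemma \ref{vectors}. Otherwise it has at least two members in the final model, by Lemma \ref{kill_state}. Hence $\mathfrak{u}^*=\mathfrak{c}=\omega_2$ there.

It remains to compute $\mathfrak{r}$. By Lemma \ref{few_losses} and the $\omega_2$-c.c., for each $\alpha<\omega_2$ there is a set $B_\alpha\subseteq\omega_2$ in $V$, of size at most $\omega_1$, such that $\mathbb{P}_\alpha$ forces every total $\mathcal{T}_\zeta$ with $\zeta\notin B_\alpha$ to avoid $\mathscr{I}_{\varphi_\alpha}$. Given $\delta<\omega_2$, take $\zeta\notin\bigcup_{\alpha<\delta}B_\alpha$. The tower $\mathcal{T}_\zeta$ stays sparse throughout the iteration. By induction on $\alpha\leq\delta$, using Theorems \ref{successor} and \ref{limit}, $\mathbb{P}_\alpha$ forces that it is total.

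So no set in $V[G_\delta]$ splits all members of $[\omega]^\omega\cap V$. As $\delta$ was arbitrary, this family is reaping in the final model, and $\mathfrak{r}=\omega_1$.
\end{proof}

\section{Towers of projections in a model without $p$-points.}

An ultrafilter $\mathcal{U}$ is nowhere dense if for every $x:\omega\to2^\omega$ there is $A\in\mathcal{U}$ such that $x[A]$ is nowhere dense. Every $p$-point has this property \cite{baumgartner}, and Shelah \cite{shelah_nwd} proved that consistently no ultrafilter has it. We write $\mathcal{U}^*$ for the ideal dual to $\mathcal{U}$, which is trivially saturated. The next lemma is the version for our forcing of the main step in Shelah's argument.

\begin{lemma}\label{kill_nwd}
Let $\mathcal{U}$ be an ultrafilter, and let $Z\subseteq2^\omega$ be closed and nowhere dense. Then $\mathbb{K}(\mathcal{U}^*)$ forces that $\dot x_{gen}[A]\cap Z=\emptyset$ for some $A\in\mathcal{U}$.
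\end{lemma}

\begin{proof}
Say that a string misses $Z$ if no member of $Z$ extends it. Choose $l(m)\geq m$ such that every string of length $m$ has an extension of length $l(m)$ which misses $Z$. Let $p$ be a condition with partition $\langle(E_n,w_n):n\in\omega\rangle$. After deleting finitely many classes, $w_n\geq l(1)$ for all $n$.

Let $v_n$ be the largest $m$ with $l(m)\leq w_n$. Then $1\leq v_n\leq w_n$, and $v_n$ tends to infinity. Let $K$ be the set of $x\in K_p$ such that $\rho_p(x)(n)$ misses $Z$ for all $n$. Every string of length $v_n$ has an extension of length $w_n$ which misses $Z$, so $(K,\langle(E_n,v_n):n\in\omega\rangle)$ is a condition below $p$. It forces that $A=\bigcup_nE_n$ is as required.
\end{proof}

In contrast with the towers of the previous section, a diffuse tower survives the forcing for every ultrafilter.

\begin{lemma}\label{diffuse}
A total, sparse and diffuse convex tower $\mathcal{T}$ avoids $\mathcal{U}^*$ for every ultrafilter $\mathcal{U}$.
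\end{lemma}

\begin{proof}
Fix $f$, $g$ and $\varepsilon$, where we may assume that $g$ is increasing, and take $m>1/\varepsilon$. Let $\vec\mu$ be a $(g\circ g)$-sparse level, and suppose the sparseness inequality holds from the index $j_0$ on. If $i,i'\in\{n\}^g$, then $i'\leq g(n)\leq g(g(i))$. So $\{n\}^g$ meets $\supp(\mu_j)$ for at most one $j\geq j_0$.

Colour $n$ by the residue of this $j$ modulo $m$, and by $0$ if there is no such $j$. Some colour class $A$ satisfies $f^{-1}[A]\in\mathcal{U}$. All $j\geq j_0$ with $\mu_j(A^g)>0$ are congruent modulo $m$. Therefore the values which the terms of $\av(\vec\mu)$ give to $A^g$ have upper limit at most $1/m$. Since $\mathcal{T}$ is diffuse, (\ref{squeeze}) gives $\mu_{\mathcal{T}}(A^g)\leq1/m<\varepsilon$.
\end{proof}

We also need the following well known consequence of the Sacks property.

\begin{lemma}\label{cover_nwd}
In an extension of $V$ with the Sacks property, every nowhere dense $Z\subseteq2^\omega$ is contained in a closed nowhere dense set coded in $V$.
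\end{lemma}

\begin{proof}
The extension is $\omega^\omega$-bounding. So there are an interval partition $\langle J_k:k\in\omega\rangle\in V$ and functions $t_k:J_k\to2$ such that no member of $Z$ extends any $t_k$. Divide the intervals into consecutive groups, the $n$-th of which has $n+1$ members. By the Sacks property, there is in $V$ a sequence whose $n$-th term lists $n+1$ candidates for the union of the $t_k$ over the $n$-th group, one of them correct.

Define $u\in2^\omega\cap V$ by following the $j$-th candidate on the $j$-th interval of each group. Then $Z$ is contained in the closed nowhere dense set of all $z$ which differ from $u$ somewhere in every group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ppoints}]
Assume $\mathsf{GCH}$ and $\diamondsuit(\{\alpha<\omega_2:\operatorname{cf}(\alpha)=\omega_1\})$, and let $\mathcal{T}$ be given by Proposition \ref{construction}. We iterate the forcings $\mathbb{K}(\mathcal{U}_\alpha^*)$ with countable support for $\omega_2$ steps. Here $\mathcal{U}_\alpha$ is the ultrafilter of $V[G_\alpha]$ named by the diamond sequence, or any ultrafilter if the sequence does not name one. By the $\omega_2$-c.c., for all $\alpha$ of cofinality $\omega_1$ in a club, a name for an ultrafilter $\mathcal{U}$ of the final model restricts to a $\mathbb{P}_\alpha$-name for $\mathcal{U}\cap V[G_\alpha]$. So, as usual, $\mathcal{U}_\alpha=\mathcal{U}\cap V[G_\alpha]$ for cofinally many $\alpha$.

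The tower $\mathcal{T}$ stays sparse and diffuse. By induction, using Lemma \ref{diffuse} and Theorems \ref{successor} and \ref{limit}, it is total at every stage, including the last. By Proposition \ref{tower_to_state}, the final model has a singular pure state generated by a tower of length $\omega_1$.

Let $\mathcal{U}$ be an ultrafilter in the final model, and let $\mathcal{V}\subseteq\mathcal{U}$ have size at most $\omega_1$. Take $\alpha$ with $\mathcal{V}\subseteq\mathcal{U}_\alpha\subseteq\mathcal{U}$. The ideal $\mathcal{U}_\alpha^*$ is $\mathscr{I}_\varphi$, where $\varphi$ is the limit of the diagonal entries along $\mathcal{U}_\alpha$. By Lemma \ref{kill_state}, applied to $\{P_A:A\in\mathcal{U}_\alpha\}$, step $\alpha$ adds a set which splits every member of $\mathcal{U}_\alpha$. So $\mathcal{V}$ is not a base of $\mathcal{U}$, and therefore $\mathfrak{u}=\mathfrak{c}=\omega_2$.

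Finally, let $x:\omega\to2^\omega$ be the generic point added at step $\alpha$. Suppose that $x[B]$ is nowhere dense for some $B\in\mathcal{U}$. By Lemma \ref{cover_nwd}, $x[B]$ is contained in a closed nowhere dense set coded in $V$. By Lemma \ref{kill_nwd}, $B$ is then disjoint from a member of $\mathcal{U}_\alpha$, which contradicts $\mathcal{U}_\alpha\subseteq\mathcal{U}$. Hence $\mathcal{U}$ is not nowhere dense.
\end{proof}

\end{document}
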